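\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}

\newenvironment{pf}{\par\medskip\noindent{\em Proof. }}{\hfill $\square$\par\medskip}
\newenvironment{pfof}[1]{\par\medskip\noindent{\em Proof of #1. }}{\hfill $\square$\par\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Axis}{\mathrm{Axis}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}

\title{A sharp Hall's Theorem for limit groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wilton showed that a finitely generated subgroup $H$ of a limit group $L$ is a retract of a finite-index subgroup, which can be made to avoid finitely many given elements outside $H$. We determine how large the index has to be. If the generators of $H$ and the given elements have total length $n$, then index $O(n^r)$ suffices, where $r$ is the largest rank of an abelian subgroup of $L$. This order is optimal in every $L$. If $L$ is non-abelian and $H$ has infinite index, then every index above a threshold of the same order occurs, with $L$ acting on the cosets as the alternating or the symmetric group.
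\end{abstract}

A limit group is a finitely generated group in which every finite subset is mapped injectively by some homomorphism to a free group. Free groups, free abelian groups and orientable surface groups are examples. Answering a question of Sela, Wilton \cite{W1} extended a theorem of M.~Hall \cite{Ha} to this class. He proved that each finitely generated subgroup $H$ of a limit group is an intersection of finite-index subgroups, and is a retract of one of them.

In a free group, Stallings' proof \cite{St} of Hall's Theorem gives more: the index is at most linear in the total length of the generators of $H$ and of the elements to be excluded. Wilton's proof gives no estimate, and several authors have since sought one. Patel \cite{Pa} treated surface groups in terms of hyperbolic geometry. In special groups, Hagen and Patel \cite{HP} bounded the index needed to separate $g$ from $H$ by a multiple of $|g|$ times the size of a cubical core for $H$. In virtually special hyperbolic groups their bound is polynomial in $|g|$ and exponential in the quasiconvexity constant of $H$. For limit groups, Brown and Kharlampovich \cite{BK}, extending \cite{LMP}, found separating quotients of order at most $|g|^N$, and they also state an index bound $C|g|$. Both $N$ and $C$ depend on $H$ in an unspecified way. Polynomial bounds that are uniform in $H$ were obtained for nilpotent groups by Der\'e and Pengitore \cite{DP}. We know of none for general limit groups, even hyperbolic ones.

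Let $L$ be a non-trivial limit group with a fixed word metric, and let $r$ be the largest rank of an abelian subgroup of $L$. By \emph{data of size $n\geq 1$} we mean a subgroup $H$ with finitely many generators $h_i$, together with finitely many elements $g_j\in L\smallsetminus H$, such that $\sum|h_i|+\sum|g_j|\leq n$.

\begin{letterthm}[Corollary \ref{cor:A} and Proposition \ref{prop:lower}]\label{A}
There is a constant $c$ such that, for all data of size $n$, some subgroup $K\subset L$ of index at most $cn^r$ contains $H$, retracts onto $H$ and contains no $g_j$. The order $n^r$ is optimal in every $L$, even if one asks only for the retraction or only for the exclusion of one element.
\end{letterthm}

Hyperbolic limit groups have $r=1$, so they satisfy a linear bound just as free groups do. It is the joint dependence on $H$ and the $g_j$ that is determined here. For one fixed $H$, and $r\geq 2$, the bound stated in \cite{BK} is better as a function of $|g|$.

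One can go on to ask which indices occur, and with which permutation groups. Wilton \cite{W2} proved that finitely generated subgroups of infinite index in non-abelian free groups can be separated in alternating and in symmetric quotients. Buran \cite{Bu} proved the alternating statement for closed orientable hyperbolic surface groups, by way of right-angled Coxeter groups, and Zhao and Zhang \cite{ZZ} have treated certain subgroups of free products. We prove it for all non-abelian limit groups, keeping the retraction and prescribing the degree.

\begin{letterthm}[Subsection \ref{ss:B}]\label{B}
Suppose that $L$ is non-abelian. There is a constant $c$ such that, for all data of size $n$ with $[L:H]=\infty$ and for every integer $m\geq cn^r$, some subgroup $K\subset L$ of index exactly $m$ contains $H$, retracts onto $H$ and contains no $g_j$. The group induced by $L$ on the cosets of $K$ can be chosen to be $\Alt(m)$, and it can be chosen to be $\Sym(m)$.
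\end{letterthm}

In particular $K$ is a maximal subgroup, and there is a surjection $f:L\to\Alt(m)$ with $f(g_j)\notin f(H)$ for all $j$. The threshold again has optimal order. The hypothesis on $H$ is needed, since a torsion-free group cannot retract onto a proper subgroup of finite index.

Our strategy descends from that of \cite{W1}, which in turn draws on Gitik \cite{Gi} and Wise \cite{Wi}. We embed $L$ in an iterated extension of centralizers and prove, by induction, that elevations of the amalgamating loops can be closed up at will. There are two new ingredients. First, an Euler characteristic count shows that these elevations meet each other, and the rest of the subgroup, in only $O(n)$ places. Second, the induction has linear cost and leaves the tori of all levels to be closed up at the very end. The $r$th power is therefore taken once, and not once for each level. We do not use the main theorem of \cite{W1}.

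Section 1 sets up the language of coloured actions and towers, and deals with abelian groups. Section 2 contains the count. Section 3 carries out the induction and proves the main technical result, Theorem \ref{thm:main}, from which Theorem \ref{A} follows. Section 4 deduces Theorem \ref{B}.

Groups act on sets on the right and on trees on the left. Constants implicit in $O(\cdot)$ depend only on the ambient groups and on data declared to be fixed.

\section{Fundamental notions}

\subsection{Coloured actions}

We work with actions in place of covering spaces, and record retractions by cocycles. Let $Q$ be any group. No constant will depend on $Q$.

\begin{defn}
A \emph{colouring} of a $G$-set $\Omega$ is a map $\alpha:\Omega\times G\to Q$ with $\alpha(x,gh)=\alpha(x,g)\alpha(xg,h)$.

For a finite set $S\subset G$, an \emph{$S$-graph} $\Lambda$ in $\Omega$ consists of a finite vertex set $\Lambda^0\subset\Omega$ and a set of edges $(x,s)$, where $s\in S$ and $x,xs\in\Lambda^0$. Such an edge has \emph{label} $s$ and \emph{colour} $\alpha(x,s)$. An \emph{embedding} of $\Lambda$ in another coloured $G$-set is an injection of $\Lambda^0$ that takes each edge to an edge with the same label and colour. We write $|\Lambda|=|\Lambda^0|$.
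\end{defn}

Labels and colours multiply along paths, and $\alpha(x,\cdot)$ is a homomorphism on $\Stab(x)$. A coloured action is the same thing as an action on $Q\times\Omega$ that commutes with left multiplication by $Q$. Hence coloured actions of the factors of an amalgam on one set, agreeing on the amalgamated subgroups, define a coloured action of the amalgam. For any function $f:\Omega\to Q$ we may \emph{recolour} $\Omega$ by $f(x)\alpha(x,g)f(xg)^{-1}$.

\begin{lem}[Extending colours]\label{lem:colour}
Let $\Lambda$ be a connected $S$-graph in an uncoloured $G$-set $\Omega$, with colours assigned to its edges, and let $x\in\Lambda^0$. Suppose that a homomorphism $\theta:\Stab(x)\to Q$ sends the label of each loop at $x$ to its colour. Then the colours extend to a colouring of $\Omega$ with $\alpha(x,\cdot)=\theta$ on $\Stab(x)$.
\end{lem}
\begin{pf}
For each $y\in xG$ choose $g_y$ with $xg_y=y$, and choose $q_y\in Q$. For $y\in\Lambda^0$, let these be the label and colour of the path from $x$ to $y$ in a maximal tree of $\Lambda$. Put $\alpha(y,g)=q_y^{-1}\theta(g_ygg_{yg}^{-1})q_{yg}$, and colour the other orbits trivially.
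\end{pf}

\subsection{Abelian groups}

If $P$ is a free abelian group with a fixed finite basis, a \emph{$P$-graph} is a graph labelled by that basis. The next lemma is the only source of the exponent $r$.

\begin{lem}\label{lem:abelian}
Fix $P$, a $P$-set $\Omega_*$, and a finite set $M_*\subset\Omega_*$ of points whose stabilizers have rank at most $r$, where $r\geq1$. Let $\Omega$ be a coloured $P$-set, let $\pi:\Omega\to\Omega_*$ be equivariant, and let $Y$ be a $P$-graph in $\Omega$ with $\pi(Y^0)\subset M_*$. Then $Y$ embeds in a coloured $P$-set with $O(|Y|^r)$ points.
\end{lem}
\begin{pf}
Treating components separately, we may assume that $Y$ is connected. Let $y$ be a vertex. Write $P=P_1\oplus P_2$, where $P_1$ contains $\Stab(\pi(y))$ with finite index. Only finitely many decompositions are needed, so we may measure vectors in the $\ell^1$-norm of a basis adapted to this one.

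The labels of paths in $Y$ lie in a fixed finite union of cosets of $\Stab(\pi(y))$. Their $P_2$-components therefore have norm less than a constant integer $D$. The labels of loops form a subgroup $B\subset P_1$. Choose an integer $N=O(|Y|)$ such that $B$ is generated by vectors of norm less than $N$, and any two vertices are joined by a path whose label has norm less than $N$.

Take a maximal independent set of these generators as the rows of a matrix. Let $I$ be a set of columns giving a maximal minor of largest absolute value, and let $J$ be the set of remaining coordinates of $P_1$. Cramer's rule gives $|b_j|\leq\sum_{i\in I}|b_i|$ for $b\in B$ and $j\in J$. Put
\[
\bar B=B\oplus N\Z^J\oplus DP_2 .
\]
The minor is at most $N^{|I|}$ in absolute value, so $[P:\bar B]=O(N^{|I|+|J|})=O(|Y|^r)$.

Suppose that a path has label $v=b+Nw+Dw'\in\bar B$ of norm less than $N$. Then $w'=0$, and $b_i=v_i$ for $i\in I$. Hence $N|w_j|\leq|v_j|+\sum_{i\in I}|v_i|<N$ for $j\in J$. So $v\in B$ and the path is closed. Thus the natural map $Y\to P/\bar B$ is injective. Apply Lemma \ref{lem:colour}, with $\theta$ the projection $\bar B\to B$ followed by $\alpha(y,\cdot)$.
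\end{pf}

\subsection{Limit groups and towers}

Limit groups are torsion-free. Their abelian subgroups are finitely generated, of bounded rank, and their maximal abelian subgroups are malnormal \cite{Se,CG}. An \emph{extension of a centralizer} replaces $G$ by $G*_Z(Z\times\Z^j)$, where $Z$ is the centralizer of a non-trivial element. We use the following theorem of Kharlampovich and Myasnikov; see also \cite{CG}.

\begin{thm}[\cite{KM}]\label{thm:KM}
The limit groups are the finitely generated subgroups of the groups obtained from finitely generated free groups by finitely many extensions of centralizers.
\end{thm}

As in \cite{BK}, it is convenient to perform each extension as early as possible.

\begin{defn}
A \emph{tower} is a chain $G_0\subset\dots\subset G_d$, together with finite sets $\cC_1,\dots,\cC_d$ and trees $T_0,\dots,T_d$, as follows.
\begin{enumerate}
\item $G_0$ is finitely generated and free, and $T_0$ is a Cayley tree for it.
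\item $\cC_k$ consists of pairwise non-conjugate maximal abelian subgroups of $G_{k-1}$. Each is infinite cyclic and acts hyperbolically on $T_{k-1}$.
\item $G_k$ is obtained from $G_{k-1}$ by amalgamating a group $A_C=C\times B_C$ along each $C\in\cC_k$, where $B_C\neq 1$ is finitely generated free abelian. The tree $T_k$ is the Bass--Serre tree of this star of groups.
\end{enumerate}
We put $\cC_{d+1}=\varnothing$.
\end{defn}

Each $G_k$ is a limit group. By malnormality, no non-trivial element fixes two edges of $T_k$ at a vertex of type $G_{k-1}$. So the action is \emph{acylindrical}: no non-trivial element fixes a path of length 3.

\begin{lem}
Every limit group embeds in the top group of a tower.
\end{lem}
\begin{pf}
By Theorem \ref{thm:KM}, it suffices to show that $G_d*_Z(Z\times\Z^j)$ is the top of a tower whenever $Z$ is maximal abelian in $G_d$. Conjugate $Z$ into $G_k$ with $k$ least. If $Z$ contains an element that is hyperbolic on $T_k$, then $Z$ acts freely on its axis, so it is cyclic. In this case add $Z$ to $\cC_{k+1}$. Otherwise $Z$ is conjugate to some $A_C$ with $C\in\cC_k$, and we enlarge $B_C$.

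In either case each affected group $G_i$ is replaced by $G_i*_Z(Z\times\Z^j)$. For $i\geq k$, no original member of $\cC_{i+1}$ is conjugate to $Z$, since those members are not maximal abelian in $G_d$. So each of their non-trivial elements fixes just one vertex of the tree of this amalgam, and they remain maximal abelian and pairwise non-conjugate. They also remain hyperbolic, because the retraction that kills $\Z^j$ maps vertex groups into vertex groups.
\end{pf}

Fix a tower. Call a triple $(C,b,C')$, with $C,C'\in\cC_k$ and $b\in G_{k-1}$, \emph{reduced} if $C\neq C'$ or $b\notin C$. Let $o$ be the vertex $1$ of $T_0$, or the vertex $G_{k-1}$ of $T_k$. Each $U\in\cC_{k+1}$ has a chosen generator $u$, and after conjugation its axis passes through $o$. If $k=0$ then $u$ is a cyclically reduced word. If $k\geq1$ we may arrange that
\begin{equation}\label{eq:u}
u=b_1a_1\cdots b_\ell a_\ell,\qquad b_i\in G_{k-1},\quad a_i\in A_{C(i)}\smallsetminus C(i),
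\end{equation}
where each triple $(C(i-1),b_i,C(i))$ is reduced, with indices modulo $\ell$.

\begin{lem}\label{lem:axes}
There is a constant $R$ such that, if $U,U'\in\cC_{k+1}$ and $g\in G_k$, and $\Axis(U)\cap g\Axis(U')$ has length at least $R$, then $U=U'$ and $g\in U$.
\end{lem}
\begin{pf}
If $R$ is large, the commutator of $u$ and $gu'g^{-1}$ fixes a path of length 3, and so is trivial. Hence $gU'g^{-1}=U$. Now use non-conjugacy and malnormality.
\end{pf}

\subsection{Euler characteristic}

A $G_k$-set $\Omega$ has \emph{finite type} if it has finitely many orbits and finitely generated stabilizers. Let $\Gamma(\Omega)=\Omega\times_{G_k}T_k$, and write $x\cdot v$ for the image of $(x,v)$. An orbit $H\backslash G_k$ contributes the graph of groups $H\backslash T_k$; see \cite{Serre}. For $k=0$ this is the Schreier graph. For $k\geq 1$ the vertices are the $G_{k-1}$-orbits, which we call \emph{inner}, and the $A_C$-orbits, which we call \emph{flat}. The edges are the $C$-orbits, for $C\in\cC_k$. An edge has trivial group exactly when it is an infinite orbit.

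Let $\Omega$ have finite type and let $V$ be a finite set of vertices of $\Gamma(\Omega)$. For each orbit $H\backslash G_k$, take the smallest $H$-invariant subtree, possibly empty, that contains the preimage of $V$ and the axes of the hyperbolic elements of $H$. The union of the quotients is a finite graph $\cK(V)$, the \emph{hull} of $V$. Each of its components is a graph-of-groups decomposition of the corresponding $H$. The vertex groups $H_v$ are finitely generated, since the edge groups are cyclic. A vertex outside $V$ with trivial group has valence at least 2.

Let $\delta(v)$ be the number of half-edges of $\cK(V)$ at $v$ with trivial group, and put $\kappa(v)=\frac12\delta(v)-\chi(H_v)$. On each component,
\begin{equation}\label{eq:GB}
\sum_v\kappa(v)=-\chi(H).
\end{equation}
The next lemma shows that these terms are defined. It is well known; compare \cite{Ko}.

\begin{lem}\label{lem:chi}
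A non-trivial finitely generated subgroup $H\subset G_k$ has a finite classifying space, and $0\leq-\chi(H)\leq b_1(H)-1$, where $b_1(H)$ is its first Betti number.
\end{lem}
\begin{pf}
This is clear for free and for free abelian groups. By induction on $k$, assume that $H$ fixes no vertex of $T_k$, and use the decomposition $\cK(\varnothing)$. It provides a finite classifying space. All $\kappa(v)$ are non-negative, so $\chi(H)\leq0$. Suppose there are $\nu$ vertices, $e_0$ edges with trivial group and $e_1$ other edges. Every vertex satisfies $b_1(H_v)\geq1-\chi(H_v)$, so the Mayer--Vietoris sequence gives
\[
b_1(H)\geq\sum_v b_1(H_v)-e_1+(e_0+e_1-\nu+1)\geq 1+e_0-\sum_v\chi(H_v),
\]
and the right-hand side is $1-\chi(H)$.
\end{pf}

Put $\chi^-(H)=\max(0,-\chi(H))$. This is at most the number of generators of $H$. Let $\chi^-(\Omega)$ be the sum of $\chi^-(H)$ over the orbits $H\backslash G_k$. A vertex of $\cK(V)$ is \emph{thin} if it lies outside $V$ and has trivial group and valence 2. Otherwise it is \emph{thick}.

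\begin{lem}\label{lem:GB}
Let $\Omega$ be a $G_k$-set of finite type.
\begin{enumerate}
\item If $k\geq1$, any finite union $\Omega'$ of inner vertices is a $G_{k-1}$-set of finite type, and $\chi^-(\Omega')\leq\chi^-(\Omega)$.
\item The sum of $\delta(v)$ over the thick vertices of $\cK(V)$ is at most $6(\chi^-(\Omega)+|V|)$.
\end{enumerate}
\end{lem}
\begin{pf}
For (1), consider one orbit $H\backslash G_k$. If $H$ fixes a vertex, then that vertex has group $H$ and all other vertex groups are cyclic. If not, the vertex groups outside $\cK(\varnothing)$ are cyclic, while $\chi^-(H_v)\leq\kappa(v)$ inside it. Now use (\ref{eq:GB}).

For (2), thin vertices have $\kappa(v)=0$. A thick vertex outside $V$ has non-trivial group or $\delta(v)\geq3$, and in both cases $\delta(v)\leq6\kappa(v)$. A vertex of $V$ has $\delta(v)\leq6\kappa(v)+6$. Sum these and use (\ref{eq:GB}).
\end{pf}

\section{Elevations and their crossings}

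\subsection{Tight and loose steps}

Let $\Omega$ be a $G_k$-set of finite type and let $M\subset\Omega$ be finite. A vertex of $\Gamma(\Omega)$ is \emph{marked} if it contains a point of $M$; for $k=0$ this means that it belongs to $M$. For $U\in\cC_{k+1}$, let $E_U$ be the union of $MU$ and all the finite $U$-orbits in $\Omega$. In the language of \cite{Wi,W1}, the $U$-orbits are the elevations of the loop $u$.

A \emph{step} is an edge $(x,u)$ with $x\in E_U$, for some $U\in\cC_{k+1}$. Let $o=o_0,o_1,\dots,o_t=uo$ be the vertices of the geodesic from $o$ to $uo$. For $1\leq j\leq t$, the triple $(x,u,j)$ is a \emph{visit} to the vertex $x\cdot o_j$. The steps along one $U$-orbit trace out a \emph{line} in $\Gamma(\Omega)$, the image of a translate of $\Axis(U)$.

\begin{defn}
A step is \emph{loose} if each vertex that it visits is unmarked, has trivial group, and receives only one visit from all the steps together. Otherwise the step is \emph{tight}.
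\end{defn}

Loose steps will play the part of the disparate ends in \cite{W1}. They are the places where an elevation can be cut and reconnected.

\begin{lem}\label{lem:pull}
Let $\pi:\Omega\to\Omega_*$ be an equivariant map of $G_k$-sets of finite type, and suppose $\pi(M)\subset M_*$ with $M_*$ finite. Then $\pi$ maps the tight steps of $(\Omega,M)$ to tight steps of $(\Omega_*,M_*)$.
\end{lem}
\begin{pf}
Steps map to steps. Suppose that the image of $(x,u)$ is loose. Then each $x\cdot o_j$ is unmarked and has trivial group. Any visit to $x\cdot o_j$ maps to the only visit to $\pi(x)\cdot o_j$, so it has the form $(xg,u,j)$, where $g$ fixes both $o_j$ and $\pi(x)$. The group of $\pi(x)\cdot o_j$ is trivial, so $g=1$.
\end{pf}

\subsection{Counting tight steps}

The two parts of the next proposition are proved together by induction. Part (2) resembles the Hanna Neumann inequalities for limit groups in \cite{BK,FM}, which we do not need.

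\begin{prop}\label{prop:count}
Put $N=\chi^-(\Omega)+|M|$.
\begin{enumerate}
\item There are $O(N)$ tight steps.
\item Fix a reduced triple $(U,g,U')$ with $U,U'\in\cC_{k+1}$ and $g\in G_k$. There are $O(N)$ points $x\in E_U$ with $xg\in E_{U'}$.
\end{enumerate}
\end{prop}
\begin{pf}
Let $\cK_\infty$ be the union of the hull of the marked vertices and all the lines. The line of a finite orbit is the image of the axis of an element of a stabilizer, so it lies in every hull. There are $O(|M|)$ other lines, and each passes through a marked vertex. Hence $\cK_\infty$ is an increasing union of hulls $\cK(V)$ with $|V|=O(|M|)$: take $V$ to be the marked vertices together with two vertices far out on each of the other lines. Call a vertex of $\cK_\infty$ thin if it is unmarked and has trivial group and valence 2, and thick otherwise.

We claim that there are $O(N)$ visits to thick vertices. Consider any finite set of such visits. Choose $V$ as above, so far out that $\cK=\cK(V)$ contains the parts of the lines within distance 2 of these visits, and the visited vertices are thick in $\cK$.

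If $k=0$, then $\cK$ has $O(N)$ thick vertices by Lemma \ref{lem:GB}. Each receives boundedly many visits, because $x$ is determined by $x\cdot o_j$.

Suppose $k\geq1$. Let $\Omega'$ be the union of the inner vertices of $\cK$ that are thick or adjacent to a thick vertex. Let $M'\subset\Omega'$ contain one point from each edge of $\cK$ that has trivial group and is incident to one of these vertices. An edge from a thick vertex to a thin one has trivial group, so Lemma \ref{lem:GB} gives $|M'|=O(N)$ and $\chi^-(\Omega')\leq N$. Each of our visits is a visit to an inner vertex in $\Omega'$, or is immediately followed by one.

A line passes through an inner vertex while reading a syllable $b_i$ of (\ref{eq:u}), from a point $y$ to $yb_i$. The visit is determined by $u$, $i$ and $y$. The line enters along the edge $yC(i-1)$ and leaves along the edge $yb_iC(i)$. For the visits in question both edges lie in $\cK$, so each is a finite orbit or meets $M'$. Thus $y\in E_{C(i-1)}$ and $yb_i\in E_{C(i)}$, where these sets are formed from $(\Omega',M')$. By part (2) for $G_{k-1}$ there are $O(N)$ such points $y$. The bound does not depend on the finite set of visits, so the claim follows.

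Fix a large constant $R'$. By the claim, all but $O(N)$ steps $(x,u)$ are \emph{deep}, meaning that their line meets only thin vertices within distance $R'$ of $x\cdot o$, measured along the line. Let $(x,u)$ be deep, and write $x=Hg_0$ in its orbit $H\backslash G_k$. The preimage of $\cK_\infty$ in $T_k$ is a subtree that contains the lifts of all the lines, and thin vertices lift to vertices of valence 2. So the ball of radius $R'$ about $g_0o$ in this subtree is a segment of $g_0\Axis(U)$. Any lifted line that passes within $R'-R$ of $g_0o$ therefore overlaps $g_0\Axis(U)$ in length at least $R$.

Let $(x',u',j')$ be a visit to $x\cdot o_j$. Write $x'=Hg_1$, choosing $g_1$ so that it carries the $j'$th vertex of the geodesic from $o$ to $u'o$ to $g_0o_j$. By Lemma \ref{lem:axes}, $u'=u$ and $g_0^{-1}g_1\in U$. The vertices $o_1,\dots,o_t$ represent distinct free orbits of $U$, so $j'=j$ and $g_1=g_0$. Hence deep steps are loose, which proves (1).

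For (2), choose $R'$ large compared with $d(o,go)$. If $(x,u)$ is deep and $xg\in E_{U'}$, then the lifted line $g_0g\Axis(U')$ passes through $g_0go$. Lemma \ref{lem:axes} gives $U=U'$ and $g\in U$, contrary to hypothesis.
\end{pf}

\section{Constructing finite actions}

\subsection{Linear tameness}

Let $\cP_k$ consist of the members of $\cC_{k+1}$ and the groups $A_C$ for $C\in\cC_1\cup\dots\cup\cC_k$. Give each $U\in\cC_{k+1}$ the basis $\{u\}$, and give each $A_C$ a basis that contains the chosen generator of $C$.

Our inductive hypothesis is a quantitative relative of Wilton's tameness \cite[Section 3]{W1}. It says that, once a certain graph of linear size is respected, the actions of the groups in $\cP_k$ may be prescribed freely. The auxiliary set $\Omega_*$ will let us use the ranks of the abelian subgroups of $L$, and not those of the tower.

\begin{prop}[Linear tameness]\label{prop:tame}
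Fix a finite set $S\subset G_k$, a $G_k$-set $\Omega_*$ of finite type, and a finite set $M_*\subset\Omega_*$. There is a finite set $M_*^+\subset\Omega_*$ with the following property.

Let $\Omega$ be a coloured $G_k$-set of finite type, let $\pi:\Omega\to\Omega_*$ be equivariant, and let $\Lambda$ be an $S$-graph in $\Omega$ with $\pi(\Lambda^0)\subset M_*$. Put $n=|\Lambda|+\chi^-(\Omega)$. Then there are $P$-graphs $Y_P$ in $\Omega$, one for each $P\in\cP_k$, satisfying the following.
\begin{enumerate}
\item We have $\Lambda^0\subset Y_P^0$, $|Y_P|=O(n)$ and $\pi(Y_P^0)\subset M_*^+$.
\item Suppose that each $Y_P$ is embedded in a finite coloured $P$-set $\Sigma_P$. Then there is a coloured $G_k$-set $\hat\Omega$ with $O(n+\sum_P|\Sigma_P|)$ points, an embedding of $\Lambda$ in $\hat\Omega$, and colour-preserving $P$-equivariant injections $\Sigma_P\to\hat\Omega$, all of which agree on $\Lambda^0$.
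\end{enumerate}
\end{prop}

The proof is by induction on $k$. It occupies the rest of this subsection and the next two. We start with the part that is common to the base and the inductive step.

Spelling out the edges of $\Lambda$ as paths, we may assume that $S$ is a basis of $G_0$ if $k=0$, and that $S\subset G_{k-1}\cup\bigcup_{C\in\cC_k}A_C$ if $k\geq1$. Put $M=\Lambda^0$. For $U\in\cC_{k+1}$, define $Y_U$ as follows. Its edges are the tight steps labelled $u$, and its vertices are their endpoints together with $M$.

Spell each step $(x,u)$ as a path in $\Omega$, using the letters of $u$ if $k=0$ and the syllables of (\ref{eq:u}) if $k\geq1$. The last edge of this path is the \emph{link} of the step, and the rest is the \emph{block} at $x$. Let $\Lambda_1$ be the union of $\Lambda$, the blocks at all vertices of the $Y_U$, and the links of all edges of the $Y_U$. By Proposition \ref{prop:count}, $|\Lambda_1|=O(n)$. By the same proposition, $(\Omega_*,M_*)$ has finitely many tight steps. So Lemma \ref{lem:pull} shows that $\pi(\Lambda_1^0)$ lies in a fixed finite set $M'_*$. In particular, each $Y_U$ satisfies (1).

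Given the sets $\Sigma_U$, subdivide each of their $u$-edges in the same way. Let $\Sigma^\sharp$ be the disjoint union of the resulting abstract labelled graphs. The blocks at vertices of $Y_U$ and the links of edges of $Y_U$ form the \emph{old} part of $\Sigma^\sharp$, which maps to $\Lambda_1$. The rest is \emph{new}.

The new part is attached to the old part only at ends of new links. Such an attachment occurs once for each vertex of $Y_U$ that lacks an outgoing edge in $Y_U$, and once for each vertex that lacks an incoming edge. The missing edge is a loose step in $\Omega$. So the attachments correspond to distinct ends of links of loose steps. We call these the \emph{open ends}. They do not depend on the $\Sigma_U$.

\begin{pfof}{Proposition \ref{prop:tame} for $k=0$}
The link of a loose step ends at an unmarked vertex that is visited only once. Since the words $u$ are cyclically reduced, this edge is traversed nowhere else by any step, in either direction. It is not an edge of $\Lambda$ either. So the open ends are distinct half-edges of the Schreier graph that are missing from $\Lambda_1$.

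Glue the new part of $\Sigma^\sharp$ to $\Lambda_1$. In the resulting graph, each vertex has at most one incoming and at most one outgoing edge with each label. Following Stallings \cite{St}, extend the partial injection defined by each basis element to a permutation of the vertex set. This gives $\hat\Omega$.

Keep the colours on $\Lambda_1$. Colour each new link so that the product along the subdivided edge containing it is the colour prescribed by $\Sigma_U$. Colour all other edges trivially. Since $G_0$ is free, this defines a colouring, and (2) holds.
\end{pfof}

\subsection{Connectors}

From now on let $k\geq1$, and assume Proposition \ref{prop:tame} for $G_{k-1}$. The new blocks will be built from the following pieces.

\begin{lem}\label{lem:connector}
Fix a reduced triple $(C,b,C')$ with $C,C'\in\cC_k$. For all sufficiently large $\nu$ and $\nu'$, there is a $G_{k-1}$-set with $O(\nu+\nu')$ points that contains a point $w$ with $|wC|=\nu$ and $|wbC'|=\nu'$. If $C=C'$ then these two orbits are distinct.
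\end{lem}
\begin{pf}
Apply Proposition \ref{prop:tame} to the regular action of $G_{k-1}$, coloured trivially, with $\Lambda$ the edge from $1$ to $b$ and $\Omega_*$ a point. The graphs $Y_C$ and $Y_{C'}$ are disjoint unions of arcs. If $C=C'$ then $1$ and $b$ lie in different arcs. Embed the arc of $Y_C$ through $1$ in a cycle of length $\nu$, and the arc of $Y_{C'}$ through $b$ in a separate cycle of length $\nu'$. Embed all other components of the $Y_P$ in fixed finite $P$-sets, using Lemma \ref{lem:abelian}. Now use assertion (2).
\end{pf}

We call this set, with the trivial colouring, a \emph{connector}.

\subsection{The inductive step}

\begin{pfof}{Proposition \ref{prop:tame} for $k\geq1$}
Let $\Lambda'$ consist of all the vertices of $\Lambda_1$ and those of its edges whose labels lie in $G_{k-1}$. Each remaining edge of $\Lambda_1$ has label in $A_C\smallsetminus C$ for some $C\in\cC_k$, and we call it an \emph{$A_C$-edge}. Put $\Omega'=\Lambda_1^0G_{k-1}$ and $\Omega'_*=M'_*G_{k-1}$. By Lemma \ref{lem:GB} these have finite type, and $\chi^-(\Omega')\leq n$. The inductive hypothesis, applied to $\Lambda'$ and $\Omega'\to\Omega'_*$, gives graphs $Y'_P$ for $P\in\cP_{k-1}$. For $P\in\cP_{k-1}\smallsetminus\cC_k$ put $Y_P=Y'_P$. It remains to define $Y_{A_C}$ for $C\in\cC_k$.

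Consider a loose step whose link has label in $A_C$. The flat vertex containing this link is unmarked, has trivial group, and is visited only once. So it contains no point of $\Lambda^0$ and no $A_C$-edge of $\Lambda_1$. Moreover, the two ends of the link lie in distinct infinite $C$-orbits. Call the $C$-orbit through an open end of such a link a \emph{port}. Distinct open ends give distinct ports.

Let $Y_{A_C}$ be the union of the part of $Y'_C$ outside the ports and, for each $A_C$-edge of $\Lambda_1$, a path spelling its label in the basis of $A_C$. We use one fixed spelling for each label. Assertion (1) now holds for all $P\in\cP_k$.

Suppose that the $\Sigma_P$ are given. We realize the new edges of $\Sigma^\sharp$, and then assemble the pieces.

\smallskip
\emph{Edges labelled $a_i$.} Fix a positive integer $D$ such that no syllable $a_i$ lies in $C(i)\times DB_{C(i)}$. Fix $\nu_0$ large enough for Lemma \ref{lem:connector} to apply to all the syllables $b_i$. Let $\lambda$ be a new edge with label $a\in A_C$. Let $\nu_\lambda$ be $\nu_0$ plus the number of vertices of $Y'_C$ in the ports, if any, at the ends of $\lambda$. In additive notation, put
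\[
\Theta_\lambda=A_C/(\nu_\lambda C\times DB_C).
\]
The $C$-orbits of $0$ and $a$ are distinct cycles of length $\nu_\lambda$, which we call the \emph{entry} and the \emph{exit}. The part of $Y'_C$ in a port is a disjoint union of arcs. If $\lambda$ begins at an open end, embed the arcs of that port in the entry, with the open end at $0$. If $\lambda$ finishes at an open end, embed the arcs of that port in the exit, with the open end at $a$.

Colour $\Theta_\lambda$ by $(x,g)\mapsto f(x)^{-1}f(xg)$, for a function $f:\Theta_\lambda\to Q$. Choose $f$ so that the embedded arcs receive their correct colours, and so that $f$ is constant on each $C$-orbit that contains no arc. Multiplying $f$ on the left by a constant, on the exit only, changes no colour within a $C$-orbit. In this way we can give $(0,a)$ any colour we wish. If $\lambda$ is not a link, make this colour trivial. If $\lambda$ is a link, choose it so that the subdivided edge ending in $\lambda$ has the colour prescribed by $\Sigma_U$, counting new blocks as trivially coloured.

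\smallskip
\emph{Edges labelled $b_i$.} A new edge $\mu$ with label $b_i$ is preceded and followed by new edges $\lambda$ and $\lambda'$. Take a connector $W_\mu$ for the triple $(C(i-1),b_i,C(i))$ and the lengths $\nu_\lambda,\nu_{\lambda'}$. Identify the exit of $\Theta_\lambda$ equivariantly with $wC(i-1)$, matching $a_{i-1}$ with $w$. Identify the entry of $\Theta_{\lambda'}$ equivariantly with $wb_iC(i)$, matching $0$ with $wb_i$. All these cycles are trivially coloured.

\smallskip
\emph{Assembly.} For $C\in\cC_k$, let $\Xi_C$ be the coloured $A_C$-set that is the disjoint union of $\Sigma_{A_C}$ and all the $\Theta_\lambda$ whose labels lie in $A_C$. Let $\Sigma'_C$ be the $C$-set obtained from $\Xi_C$ by deleting the cycles that have been identified with cycles in connectors. Then $Y'_C$ embeds in $\Sigma'_C$: the part outside the ports goes into $\Sigma_{A_C}$, and the ports go into the $\Theta_\lambda$.

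Apply assertion (2) for $G_{k-1}$ to the sets $\Sigma'_C$, and to the given $\Sigma_P$ for $P\in\cP_{k-1}\smallsetminus\cC_k$. This gives a coloured $G_{k-1}$-set $\hat\Omega_0$. Put
\[
\hat\Omega=\hat\Omega_0\sqcup\coprod_\mu W_\mu .
\]
Each $\Xi_C$ is now identified, as a coloured $C$-set, with a subset of $\hat\Omega$. Let $A_C$ act on this subset as it does on $\Xi_C$. On the complement, define the action and the colours through the projection $A_C\to C$. The coloured actions of $A_C$ and $G_{k-1}$ agree on $C$, so $\hat\Omega$ is a coloured $G_k$-set. Since $\sum_\lambda\nu_\lambda=O(n+\sum_U|\Sigma_U|)$, it has $O(n+\sum_P|\Sigma_P|)$ points.

The graph $\Lambda'$ is embedded in $\hat\Omega_0$. Each $A_C$-edge of $\Lambda_1$ has its ends in $Y'_C$, outside the ports, and is spelled by a path in $Y_{A_C}\subset\Sigma_{A_C}$. So the whole of $\Lambda_1$ is embedded in $\hat\Omega$.

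The old part of $\Sigma^\sharp$ maps to $\hat\Omega$ through $\Lambda_1$. The new part maps through the $\Theta_\lambda$ and the $W_\mu$, and the two maps agree at the open ends. We obtain $U$-equivariant maps $\Sigma_U\to\hat\Omega$, which preserve colours by construction. They are injective, because $Y_U^0\subset\Lambda_1^0$ injects into $\hat\Omega_0$ and the other points go to distinct connectors. Finally, $\Lambda^0$ misses the ports, so all the maps agree on $\Lambda^0$.
\end{pfof}

\subsection{Conclusion}

We can now give the analogue for limit groups of Stallings' completion of immersed graphs.

\begin{thm}\label{thm:main}
Fix a non-trivial limit group $L$ and a finite set $S\subset L$. Let $r$ be the largest rank of an abelian subgroup of $L$. Every $S$-graph with $n$ vertices in a coloured $L$-set embeds in a coloured $L$-set with $O(n^r)$ points.
\end{thm}
\begin{pf}
We may assume that the graph $\Lambda$ is connected. Let $H$ be the group of labels of loops at a vertex $x$. It has at most $|S|n$ generators. Embed $L$ in the top group $G=G_d$ of a tower.

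Send the endpoint of a path from $x$ with label $g$ to $Hg$. This is well defined, and it is injective because $H$ fixes $x$. So $\Lambda$ is a graph in $\Omega=H\backslash G$. By Lemma \ref{lem:colour}, with $\theta=\alpha(x,\cdot)$, its colours extend to $\Omega$. By Lemma \ref{lem:chi}, $\chi^-(\Omega)=O(n)$.

Apply Proposition \ref{prop:tame} with $\Omega_*=L\backslash G$ and $M_*=\{L\}$. The stabilizer in $P\in\cP_d$ of a point of $\Omega_*$ is an abelian subgroup of a conjugate of $L$, so it has rank at most $r$. By Lemma \ref{lem:abelian}, each $Y_P$ embeds in a coloured $P$-set with $O(n^r)$ points. Assertion (2) gives a coloured $G$-set with $O(n^r)$ points in which $\Lambda$ embeds. Restrict the action to $L$.
\end{pf}

\begin{cor}[Theorem \ref{A}, upper bound]\label{cor:A}
For data of size $n$ there is a subgroup $K$ of index $O(n^r)$ that contains $H$, retracts onto $H$ and contains no $g_j$.
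\end{cor}
\begin{pf}
Take $Q=H$, and let $x_0$ be the base point of $H\backslash L$. Use Lemma \ref{lem:colour} to colour $H\backslash L$ so that $\alpha(x_0,h)=h$ for $h\in H$. Let $\Lambda$ be the union of the paths from $x_0$ that spell the $h_i$ and the $g_j$. Embed $\Lambda$ in a finite $L$-set with colouring $\hat\alpha$, using Theorem \ref{thm:main}, and let $K$ be the stabilizer of $x_0$ there. It contains each $h_i$ and no $g_j$. The homomorphism $\hat\alpha(x_0,\cdot):K\to H$ fixes each $h_i$, so it is a retraction.
\end{pf}

\begin{prop}[Theorem \ref{A}, lower bound]\label{prop:lower}
For every $N\geq4$ there are:
\begin{enumerate}
\item data $H,g$ of size $O(N)$ such that every subgroup containing $H$ but not $g$ has index greater than $N^r/2$;
\item a subgroup $H$, with generators of total length $O(N)$, such that every subgroup retracting onto $H$ has index at least $N^r$.
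\end{enumerate}
In both cases $H$ is abelian, so it has infinite index if $L$ is non-abelian.
\end{prop}
\begin{pf}
Let $A\subset L$ be free abelian with basis $e_1,\dots,e_r$. For (1), choose a prime $p$ with $N^r/2<p<N^r$, and write $p=\sum p_iN^{i-1}$ with $0\leq p_i<N$. Let $H$ be generated by $\sum p_ie_i$ and the vectors $Ne_i-e_{i+1}$ for $i<r$. Then $A/H$ has order $p$ and is generated by $g=e_1$. If $K$ contains $H$ but not $g$, then $K\cap A=H$, so $[L:K]\geq p$.

For (2), let $H=NA$. If $\rho:K\to H$ is a retraction and $v\in K\cap A$, then $N\rho(v)=Nv$, so $v\in H$. Again $K\cap A=H$.
\end{pf}

\section{Alternating actions}

In this section $L$ is non-abelian. We shall splice the action given by Theorem \ref{thm:main} to a large action pulled back from a free group. As in \cite{W2}, the resulting permutation group is identified by a theorem of Jordan. We use it in this form: a primitive group of degree $m$ that contains a cycle of prime length at most $m-3$ contains $\Alt(m)$ \cite[Theorem 3.3E]{DM}.

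\subsection{Joins}

Consider a non-trivial one-edge splitting of $L$ over $Z=\langle e\rangle$, where $e$ may be trivial:
\[
L=L_1*_ZL_2\qquad\text{or}\qquad L=\langle L_1,\tau\mid\tau^{-1}e\tau=e'\rangle .
\]
Let $T$ be its Bass--Serre tree. Take a finite generating set $S$ that contains $e$ and lies in $L_1\cup L_2$, respectively in $L_1\cup\{\tau\}$. For an $L$-set $\Omega$, the graph $\Delta(\Omega)=\Omega\times_LT$ has the $Z$-orbits as its edges. The edge $xZ$ runs from the vertex $xL_1$ to the vertex $xL_2$, respectively $x\tau L_1$. The graph is connected exactly when $\Omega$ is transitive. We call a $Z$-orbit \emph{free} if $Z$ acts freely on it.

Suppose that $\Omega$ is coloured, that $xZ$ and $yZ$ are distinct isomorphic $Z$-orbits, and that $\alpha(\cdot,e)=1$ on both. Let $\sigma$ be the involution that exchanges $xe^j$ with $ye^j$ for all $j$ and fixes all other points. The \emph{join at $x$ and $y$} is the following new coloured action on $\Omega$. The group $L_1$ acts as before. An element $g\in L_2$ acts by $v\mapsto v\sigma g\sigma$, and $\tau$ acts by $v\mapsto v\sigma\tau$. The new colours are $\alpha(v\sigma,g)$ and $\alpha(v\sigma,\tau)$. This is well defined, because $\sigma$ is an automorphism of the coloured $Z$-set $\Omega$.

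The join exchanges the terminal vertices of the two edges $xZ$ and $yZ$ of $\Delta(\Omega)$. It does not affect any $S$-edge whose ends both lie outside $xZ\cup yZ$.

\subsection{Finding a free edge}

\begin{lem}\label{lem:free}
There are two splittings of $L$ as above, possibly equal, over subgroups $Z_1$ and $Z_2$, with the following properties.
\begin{enumerate}
\item If $w$ is hyperbolic in the $i$th splitting, then $Z_i\cap wZ_iw^{-1}=1$.
\item Let $H\subset L$ be finitely generated and let $M\subset H\backslash L$ be finite. For all but $O(\chi^-(H)+|M|)$ points $x\in H\backslash L$, one of the orbits $xZ_1$, $xZ_2$ is free and misses $M$.
\end{enumerate}
\end{lem}
\begin{pf}
Embed $L$ in a tower of least height $d$. If $d=0$ then $L$ is free, and any splitting over the trivial group will do. Otherwise $L$ fixes no vertex of $T_d$. Its minimal subtree contains two edges at a vertex of type $G_{d-1}$. After conjugating $L$, these are the cosets $C$ and $bC'$ for some reduced triple $(C,b,C')$. Collapsing all orbits of edges but one gives splittings over $Z_1=L\cap C$ and $Z_2=L\cap bC'b^{-1}$.

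If $Z_i\cap wZ_iw^{-1}\neq1$, then $w$ centralizes $Z_i$ by malnormality. If $w$ is also hyperbolic, then $Z_i$ fixes an unbounded set of edges of $T_d$, contrary to acylindricity. This proves (1).

For (2), regard $H\backslash L$ as a subset of $H\backslash G_d$. Let $X$ be any finite set of exceptional points. Put $\Omega'=(X\cup M)G_{d-1}$ and $M'=M\cup Mb$. For $x\in X$, the orbit $xC$ is finite or meets $M$, and the orbit $xbC'$ is finite or meets $Mb$. So $x\in E_C$ and $xb\in E_{C'}$, where these sets are formed from $(\Omega',M')$. Proposition \ref{prop:count} and Lemma \ref{lem:GB} give the bound on $|X|$.
\end{pf}

For each of these two splittings we fix a generating set $S$ as above, and two auxiliary actions.

\begin{lem}\label{lem:X}
There is a finite transitive $L$-set $X$ in which all $Z$-orbits have the same size $D$, and two edges $z_1,z_2$ of $\Delta(X)$ whose removal leaves $\Delta(X)$ connected.
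\end{lem}
\begin{pf}
Every vertex of $T$ has valence at least 2. Some vertex has valence at least 3, for otherwise $T$ would be a line and $L$ would be solvable. By Corollary \ref{cor:A}, $Z$ is an intersection of finite-index subgroups. So any given finite set of edges of $T$ injects into $N\backslash T$ for some finite-index normal subgroup $N$. We may therefore choose $N$ so that all vertices of $N\backslash T$ have valence at least 2, and some have valence at least 3. This graph has first Betti number at least 2. Take $X=N\backslash L$, and choose two edges outside a maximal tree.
\end{pf}

Next fix a surjection $\phi$ from $L$ to a non-abelian free group $F$, with $\phi(e)\neq1$ if $e\neq1$. Let $t_1,t_2,\dots$ be a basis of $F$, and let $w$ be a word in $S^{\pm1}$ with $\phi(w)=t_1$. Let $\rho$ bound the lengths of $\phi(e)$ and of the images of all prefixes of $w$.

Apply Theorem \ref{thm:main} to large connected graphs in the infinite $F$-set $\langle\phi(e)^D\rangle\backslash F$ that contain the loop spelling $\phi(e)^D$. This gives arbitrarily large finite transitive $F$-sets with a $\langle\phi(e)\rangle$-orbit $z_0$ of size $D$. Fix one, $W_0$, so large that it has a point $y_0$ at distance greater than $\rho+1$ from $z_0$.

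\subsection{Proof of Theorem \ref{B}}\label{ss:B}

Take data of size $n$ with $H\backslash L$ infinite. Colour $H\backslash L$ as in Corollary \ref{cor:A}. For each of the two splittings, spell the $h_i$ and $g_j$ as paths from $x_0$ in the corresponding generators. Let $M$ be the set of all vertices of these paths, together with $x_0$, so that $|M|=O(n)$.

A ball of radius $j$ in $H\backslash L$ has more than $j$ points. By Lemma \ref{lem:free}, for one of the splittings there is a free $Z$-orbit that misses $M$ and lies within distance $O(n)$ of $x_0$. We use this splitting from now on, and write $\Lambda$ for the corresponding union of paths. Choose an $S$-path $\gamma$ of length $O(n)$ from $x_0$ that meets this orbit only at its last vertex $x$. The orbit $xZ$ is free, so after recolouring by a function supported on it we have $\alpha(\cdot,e)=1$ there. The colours on $\Lambda$ are unchanged.

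\medskip\noindent
\emph{Step 1: a finite action with a spare cycle of length $D$.} Give $\Omega_e=\langle e^D\rangle\backslash L$ the trivial colouring. The $Z$-orbit $z$ of its base point has size $D$. Choose a hyperbolic element $v\in L$ whose axis in $T$ contains the base edge. The $Z$-orbits of the cosets of $v$ and $v^{-1}$ are free, by Lemma \ref{lem:free}. The graph $\Delta(\Omega_e)=\langle e^D\rangle\backslash T$ is a tree. In it, $z$ lies on the initial side of one of these two edges and on the terminal side of the other.

A path that enters a $Z$-orbit for the first time arrives at the initial vertex of that edge if its last letter lies in $L_1$ or is $\tau$. It arrives at the terminal vertex if its last letter lies in $L_2$ or is $\tau^{-1}$. So there is a path $\gamma'$ of bounded length in $\Omega_e$ that starts in $z$, meets one of the two free orbits only at its last vertex $y$, and arrives at the opposite end from the one at which $\gamma$ arrives at $xZ$.

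Form the join of $(H\backslash L)\sqcup\Omega_e$ at $x$ and $y$. Of the two paths, the one that arrives at an initial vertex is unchanged, while the last vertex of the other is moved by $\sigma$. So $\gamma$ and $\gamma'$ now end at the same point. The union of $\Lambda$, these two paths and the $e$-cycle $z$ is therefore a connected graph with $O(n)$ vertices. By Theorem \ref{thm:main}, it embeds in a transitive coloured $L$-set $\hat\Omega$ with $O(n^r)$ points. In $\hat\Omega$ the set $z$ is a $Z$-orbit of size $D$ that misses $\Lambda$, and $e$ has trivial colour on it.

\medskip\noindent
\emph{Step 2: a large action of $F$.} Put $m_1=m-2(|\hat\Omega|+|X|+|W_0|)$. If $m\geq cn^r$ with $c$ large, then $m_1\geq\frac34m+2$. By the prime number theorem there is also an odd prime $p$ with $\frac12m<p\leq\frac34m$ and $p\leq m-3$. Let $F$ act on $W_1=\{1,\dots,m_1\}$ as follows:
\begin{itemize}
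\item $t_1$ acts as $(1\ \dots\ p)$ or as $(1\ \dots\ p)(p+1\ \ p+2)$;
\item $t_2$ acts as $(p\ \dots\ m_1)$ or as $(p-1\ \dots\ m_1)$;
\item any further generator acts trivially or as $(1\ 2)$.
\end{itemize}
The action is transitive, and the choices allow its sign to be any prescribed character $\eta:F\to\{\pm1\}$.

Let $W=W_0\sqcup W_0'\sqcup W_1$, where primes denote second copies. Modify the action of $t_2$ by first applying the permutation $(y_0\ 1)(y_0'\ 2)$. This merges cycles of $t_2$ from different pieces, so $W$ is transitive. Its sign is still $\eta$. The $\rho$-neighbourhoods of $z_0$ and $z_0'$ are unchanged. Hence these two sets are still $\langle\phi(e)\rangle$-orbits of size $D$, and they lie at distance greater than $\rho$ from $W_1$. Regard $W$ as an $L$-set through $\phi$.

\medskip\noindent
\emph{Step 3: splicing.} Consider
\[
\hat\Omega\sqcup X\sqcup W\sqcup X'\sqcup\hat\Omega' ,
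\]
with $X$, $W$ and $X'$ coloured trivially. This set has $m$ points. Join $z$ to $z_1$ and $z_2$ to $z_0$, and do the same with the primed copies. The graph $\Delta(X)$ is connected without $z_1$ and $z_2$. So the two ends of $z$, and the two ends of $z_0$, are now all connected to one another through $X$, and likewise for the primed copies. The resulting action is therefore transitive.

The paths that spell $w$ from the points $1,\dots,p$ of $W_1$ avoid $z_0$ and $z_0'$. So $w$ still has a cycle of length $p$. Its other cycles are shorter than $p$, so some power of $w$ acts as a $p$-cycle. A non-trivial block system would have fewer than $p$ blocks, each with fewer than $p$ points. The $p$-cycle would then preserve every block, which is impossible. So the action is primitive, and its image contains $\Alt(m)$ by Jordan's theorem.

The joins conjugate the permutations coming from $L_2$, or multiply $\tau$ by a product of $4D$ transpositions. So they change no signs. Every piece other than $W$ occurs twice, so the sign of the action is $\eta\circ\phi$. The image is $\Alt(m)$ if $\eta$ is trivial, and $\Sym(m)$ otherwise.

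Finally, the joins do not touch $\Lambda\subset\hat\Omega$ or its colours. As in Corollary \ref{cor:A}, the stabilizer $K$ of $x_0$ contains $H$, retracts onto $H$ and contains no $g_j$. Its index is $m$. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{BK}
K.~Brown and O.~Kharlampovich.
\newblock Quantifying separability in limit groups via representations.
\newblock arXiv:2303.03644.

\bibitem{Bu}
M.~Buran.
\newblock Alternating quotients of right-angled Coxeter groups.
\newblock arXiv:1906.00857.

\bibitem{CG}
C.~Champetier and V.~Guirardel.
\newblock Limit groups as limits of free groups.
\newblock {\em Israel J. Math.}, 146:1--75, 2005.

\bibitem{DP}
J.~Der\'e and M.~Pengitore.
\newblock Effective subgroup separability of finitely generated nilpotent groups.
\newblock arXiv:1711.08091.

\bibitem{DM}
J.~D. Dixon and B.~Mortimer.
\newblock {\em Permutation Groups}.
\newblock Graduate Texts in Mathematics 163. Springer, 1996.

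\bibitem{FM}
S.~P. Fisher and I.~Morales.
\newblock The Hanna Neumann Conjecture for graphs of free groups with cyclic edge groups.
\newblock arXiv:2311.12910.

\bibitem{Gi}
R.~Gitik.
\newblock Graphs and separability properties of groups.
\newblock {\em J. Algebra}, 188(1):125--143, 1997.

\bibitem{HP}
M.~F. Hagen and P.~Patel.
\newblock Quantifying separability in virtually special groups.
\newblock arXiv:1501.07001.

\bibitem{Ha}
M.~Hall, Jr.
\newblock Coset representations in free groups.
\newblock {\em Trans. Amer. Math. Soc.}, 67:421--432, 1949.

\bibitem{KM}
O.~Kharlampovich and A.~Myasnikov.
\newblock Irreducible affine varieties over a free group. II.
\newblock {\em J. Algebra}, 200(2):517--570, 1998.

\bibitem{Ko}
D.~H. Kochloukova.
\newblock On subdirect products of type $FP_m$ of limit groups.
\newblock {\em J. Group Theory}, 13:1--19, 2010.

\bibitem{LMP}
L.~Louder, D.~B. McReynolds and P.~Patel.
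\newblock Zariski closures and subgroup separability.
\newblock {\em Selecta Math.}, 23:2019--2027, 2017.

\bibitem{Pa}
P.~Patel.
\newblock On a theorem of Peter Scott.
\newblock arXiv:1204.5135.

\bibitem{Se}
Z.~Sela.
\newblock Diophantine geometry over groups. I. Makanin--Razborov diagrams.
\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 93:31--105, 2001.

\bibitem{Serre}
J.-P. Serre.
\newblock {\em Trees}.
\newblock Springer, 1980.

\bibitem{St}
J.~R. Stallings.
\newblock Topology of finite graphs.
\newblock {\em Invent. Math.}, 71(3):551--565, 1983.

\bibitem{W1}
H.~Wilton.
\newblock Hall's Theorem for limit groups.
\newblock {\em Geom. Funct. Anal.}, 18(1):271--303, 2008.

\bibitem{W2}
H.~Wilton.
\newblock Alternating quotients of free groups.
\newblock arXiv:1005.0015.

\bibitem{Wi}
D.~T. Wise.
\newblock Subgroup separability of graphs of free groups with cyclic edge groups.
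\newblock {\em Q. J. Math.}, 51(1):107--129, 2000.

\bibitem{ZZ}
D.~Zhao and Q.~Zhang.
\newblock Alternating and symmetric separability of free products.
\newblock arXiv:2604.17232.

\end{thebibliography}

\end{document}
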